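\documentclass[runningheads,a4paper,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}

\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\rmfamily}
\spnewtheorem{notation}[theorem]{Notation}{\bfseries}{\rmfamily}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{\rmfamily}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}

\newcommand{\D}{\mathscr{D}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sq}{\mathcal{N}}
\newcommand{\MT}{\mathbf{T}}
\newcommand{\MS}{\mathbf{S}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\epito}{\twoheadrightarrow}

\title{Profinite Equations, Computability, and an Effective Reiterman Theorem}
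\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{An Effective Reiterman Theorem}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Chen, Ad\'amek, Milius and Urbat proved that pseudovarieties of finite algebras for a monad on a variety $\D$ are presented by profinite equations. We strengthen their theorem by determining how hard these equations must be to evaluate. For an effectively given monad, every PA degree computes a presentation of every decidable pseudovariety. This bound is optimal: we construct a pseudovariety of monoids, decidable in polynomial time, all of whose presentations contain an equation of PA degree. We also identify the finitely axiomatised base varieties over which no oracle is needed. Decidable pseudovarieties have computable presentations for all effective exact monads on $\D$ iff the finite algebras of $\D$ omit the tame congruence types $\mathbf 1$ and $\mathbf 5$. The same holds for pseudovarieties with computably enumerable complement iff these algebras are congruence modular. Applications include groups, rings, lattices and algebras over finite fields.
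\end{abstract}

\section{Introduction}

Much of algebraic automata theory is driven by decision problems. To decide a property of regular languages one relates it to a pseudovariety of monoids, finds profinite equations presenting that pseudovariety, and checks them in the syntactic monoid. Star-freeness, for instance, is decided by testing $x^\omega x=x^\omega$~\cite{sch}. Reiterman's theorem~\cite{rei,ban} guarantees that suitable equations exist, but not that they can be checked. A profinite word is a coherent choice of one element in each finite quotient of a free monoid, and only countably many such choices are computable.

The theorem has been extended to ordered algebras by Pin and Weil~\cite{pw}, to algebras for a monad $\MT$ on a variety $\D$ by Chen, Ad\'amek, Milius and Urbat~\cite[Theorem~4.12]{camu}, and subsequently to more general base categories and sorts~\cite{acmu,mu,blu}. All these results assert just the existence of a presentation. On the algorithmic side, computable profinite words enter the notion of tameness of Almeida and Steinberg~\cite{as}. Rhodes and Steinberg~\cite{rs} found a decidable pseudovariety with undecidable pointlike sets, so a membership algorithm need not give effective access to the whole equational theory. This leaves the question whether it gives access to enough equations: \emph{does every decidable pseudovariety have a computable presentation?} We know of no earlier answer, even for monoids.

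In this paper we answer the question in the setting of~\cite{camu}. Our \emph{effective Reiterman theorem} (Theorem~\ref{thm:pa}) applies to every effectively given monad, in the ordered and the unordered case, and to general objects of variables. It states that a presentation of a decidable pseudovariety can be computed from any oracle of PA degree, in particular from a low one. The bound is attained by a pseudovariety of $\mathcal R$-trivial monoids with a polynomial-time membership test (Theorem~\ref{thm:mon}). Hence the answer is negative for monoids.

Our main contribution is to show that the answer is positive over a large class of base varieties, and to determine this class exactly (Theorems~\ref{thm:pos} and~\ref{thm:neg}). Here we consider unordered algebras and \emph{exact} monads, those for which every congruence of a finite algebra has a quotient. The table shows which pseudovarieties have computable presentations for all effective exact monads on a finitely axiomatised variety $\D$. We write co-c.e.\ for ``having a computably enumerable complement''.
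\begin{center}
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}l}
\hline
Finite algebras of $\D$ & co-c.e. & decidable & Examples of $\D$\\
\hline
congruence modular & yes & yes & groups, rings, lattices\\
not modular, omit types $\mathbf 1,\mathbf 5$ & no & yes & Polin's variety\\
admit type $\mathbf 1$ or $\mathbf 5$ & no & no & sets, semilattices, monoids\\
\hline
\end{tabular}
\end{center}
In the last row, finding a presentation can have precisely the difficulty of finding a path through any prescribed infinite computable binary tree.

The PA bound combines the argument of~\cite{camu} with the standard method of effectively closed sets~\cite{js}. The classification rests on the tame congruence theory of Hobby and McKenzie~\cite{hm}. Its key step is that, without types $\mathbf 1$ and $\mathbf 5$, every congruence is the transitive closure of a least reflexive compatible relation, a relative of their basic tolerances~\cite[Chapter~5]{hm}. The pairs in these least relations can be lifted through a tower of finite algebras without backtracking. In the example for monoids we read points of the Cantor space off the infinite prefixes of profinite words, a device also used in~\cite{ak}.

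\section{Preliminaries}\label{sec:prelim}

We collect what is needed about profinite equations, computability and finite algebras. Proofs of all lemmas are given in Appendix~\ref{app:proofs}.

\begin{notation}
Throughout, $\D$ is a variety of single-sorted finitary algebras or ordered algebras, $\D_f$ consists of its finite members, and $\Phi_N$ is its free algebra on a set $N$. We fix a monad $\MT=(T,\eta,\mu)$ on $\D$ that preserves surjections. Unordered algebras carry the discrete order, so that $u\le v$ means $u=v$ for them, and we say ``equation'' in both cases. Classes of algebras are closed under isomorphism.
\end{notation}

\begin{rem}\label{rem:basic}
We use the following facts from~\cite[Sections~2 and~3]{camu}.
\begin{enumerate}[(a)]
\item Limits of $\MT$-algebras are formed in $\D$, and images of $\MT$-homomorphisms are subalgebras. A $\MT$-homomorphism $f$ factors through a surjective one $e$ iff $e(a)\le e(b)$ implies $f(a)\le f(b)$ (\emph{homomorphism theorem}).
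\item For $X\in\D$ let $FX=\hat T\hat X$ be the free algebra of the profinite monad. It is the limit of the diagram of all $\D$-morphisms $h\colon X\to A$ into finite $\MT$-algebras, a compact space with continuous projections $h^+\colon FX\to A$. Thus a \emph{profinite term} $u\in FX$ is a family of values $h^+(u)\in A$ such that
\begin{equation}\label{eq:nat}
(kh)^+(u)=k(h^+(u))
\end{equation}
for all $\MT$-homomorphisms $k\colon A\to B$ between finite algebras. Each $t\in TX$ yields the profinite term with values $h^\#(t)$, where $h^\#\colon TX\to A$ is the $\MT$-homomorphism extending $h$.
\end{enumerate}
\end{rem}

\begin{defn}
For a class $\X$ of objects of $\D$, let $\E_\X$ consist of the surjections $e$ with finite codomain $A$ such that every morphism from an object of $\X$ to $A$ factors through $e$. We assume that every $A\in\D_f$ is the codomain of some $e\colon X\epito A$ in $\E_\X$ with $X\in\X$.
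\begin{enumerate}[(a)]
\item An \emph{$\X$-pseudovariety} is a class of finite $\MT$-algebras closed under finite products, subalgebras, and quotients carried by $\E_\X$.
\item A \emph{profinite equation over $\X$} is a pair $u,v\in FX$ with $X\in\X$, written $u\le v$. It holds in $A$ if $h^+(u)\le h^+(v)$ for all $h\colon X\to A$. A \emph{presentation} of a class $\V$ is a collection of equations whose finite models are precisely the members of $\V$.
\end{enumerate}
When $\X$ is not mentioned, it consists of the algebras $\Phi_N$ with $N$ finite. Then all quotients are allowed, and we speak of \emph{pseudovarieties}.
\end{defn}

\begin{theorem}[Chen, Ad\'amek, Milius, Urbat~\cite{camu}]\label{thm:camu}
The $\X$-pseudovarieties are exactly the classes having a presentation over $\X$.
\end{theorem}

We need the following local form, which is implicit in their proof.

\begin{lemma}\label{lem:sep}
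Let $\V$ be an $\X$-pseudovariety, $A\notin\V$ a finite $\MT$-algebra, and $e\colon X\epito A$ a member of $\E_\X$. There are $u,v\in FX$ such that $u\le v$ holds in $\V$ and $e^+(u)\not\le e^+(v)$.
\end{lemma}

\begin{rem}\label{rem:pa}
An oracle $O$ is \emph{PA over} a set $V\subseteq\Nat$ if it computes an infinite path through every infinite $V$-computable binary tree. Such an oracle computes $V$. For $V=\emptyset$ one says that $O$ has \emph{PA degree}. The following facts are classical, see~\cite{js} and~\cite[Chapter~2]{dh}.
\begin{enumerate}[(a)]
\item Some PA degree is \emph{low}, i.e.\ its Turing jump has the degree of the halting problem. No PA degree is computable.
\item Let $\varphi_k$ be the partial function computed by the $k$-th Turing machine. Call $d\colon\Nat\to\{0,1\}$ \emph{separating} if $d(k)=i$ whenever $\varphi_k(k)=i\in\{0,1\}$. The separating functions are the paths of a computable tree, and an oracle has PA degree iff it computes one of them.
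\end{enumerate}
\end{rem}

\begin{defn}
Let $\D$ be unordered. Tame congruence theory~\cite{hm} assigns to each covering pair $\tau\prec\theta$ of congruences of a finite algebra one of the types $\mathbf 1$ (unary), $\mathbf 2$ (affine), $\mathbf 3$ (boolean), $\mathbf 4$ (lattice) and $\mathbf 5$ (semilattice). We say that $\D$ \emph{omits} a type if it occurs in no algebra of $\D_f$, and \emph{admits} it otherwise. We call $\D$ \emph{finitely modular} if all algebras of $\D_f$ have modular congruence lattices.
\end{defn}

A finitely modular variety omits types $\mathbf 1$ and $\mathbf 5$. This and the two other facts about types that we use are stated in Appendix~\ref{app:tct}.

\section{Effective Monads}\label{sec:eff}

In this section we say what it means to compute a presentation, and we introduce the finite relations from which computable equations will be built. The monad need not be finitary, since only its finite algebras matter.

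\begin{defn}
The monad $\MT$ is \emph{effective} if it comes with a list $A_0,A_1,\ldots$ of all finite $\MT$-algebras up to isomorphism, carried by initial segments of $\Nat$, such that from $i$ and $j$ one can compute the carrier and order of $A_i$, the set of its subalgebras, and the set of $\MT$-homomorphisms $A_i\to A_j$.

The class $\X$ is \emph{effective} if it comes with morphisms $e_i\colon X_i\epito A_i$ in $\E_\X$, where $X_i\in\X$ is generated by a finite tuple, such that from $i$ and $j$ one can compute $e_i$ and the set of $\D$-morphisms $X_i\to A_j$. Morphisms are given by their values on the generators.
\end{defn}

\begin{expl}
\begin{enumerate}[(a)]
\item Suppose the $\MT$-algebras form a variety of (ordered) algebras of finite signature in which membership of finite algebras is decidable. Then $\MT$ is effective: list the operation tables. We always use this list for such monads.
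\item For every effective monad the class of all $\Phi_N$ with $N$ finite is effective. We take $X_i=\Phi_{|A_i|}$ and let $e_i$ be the identity on generators.
\item The class $\D_f$ is effective, with $X_i=A_i$, provided that the $\D$-morphisms $A_i\to A_j$ can be computed.
\end{enumerate}
\end{expl}

\begin{defn}
Let $\MT$ and $\X$ be effective. We identify a class $\V$ with the set $\{i: A_i\in\V\}$, and a profinite term $u$ over $X_i$ or $\Phi_{\{1,\ldots,n\}}$ with the function $(j,h)\mapsto h^+(u)\in A_j$. In particular, classes and equations can serve as oracles.

A presentation is \emph{$O$-computable} if it has the form $(u_k\le v_k)_{k\in I}$, where $I\subseteq\Nat$ is computably enumerable (c.e.) in $O$, and a single algorithm with oracle $O$ computes for each $k\in I$ the object of variables and the terms $u_k,v_k$.
\end{defn}

\begin{rem}\label{rem:coce}
If $\V$ has an $O$-computable presentation, then its complement is c.e.\ in $O$: search for an equation and an assignment violating it.
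\end{rem}

In the rest of this section $\D$ is unordered.

\begin{defn}
A \emph{congruence} of a finite $\MT$-algebra $C$ is an equivalence relation that is a $\MT$-subalgebra of $C\times C$. The monad $\MT$ is \emph{exact} if every such congruence is the kernel of a $\MT$-homomorphism.
\end{defn}

Every monad whose algebras are $\D$-algebras with additional operations and equations is exact. So is every monad on sets or on vector spaces, where the quotient by a congruence is a split coequaliser.

\begin{rem}\label{rem:compute}
For an effective exact monad one can compute products, generated subalgebras, congruences and quotients of finite algebras. Indeed, a product is found by searching the list for an algebra with two homomorphisms inducing a bijection onto the product of the carriers. The congruences of $C$ are read off the subalgebras of $C\times C$. Copies of subalgebras and quotients are again found by search.
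\end{rem}

\begin{notation}
Given a pseudovariety $\V$ and a finite $\MT$-algebra $C$, let $\kappa(C)$ be the intersection of the kernels of all quotients of $C$ in $\V$. Then $C/\kappa(C)\in\V$, and $\kappa(C)$ lies in the kernel of every homomorphism from $C$ to a member of $\V$. We write $p[\Gamma]$ for the image of a relation $\Gamma$ under $p\times p$.
\end{notation}

\begin{lemma}\label{lem:kappa}
If $\MT$ is exact and $p\colon C'\epito C$ is a surjective homomorphism of finite $\MT$-algebras, then $\kappa(C)$ is the transitive closure of $p[\kappa(C')]$.
\end{lemma}

Because of the transitive closure, a pair in $\kappa(C)$ need not lift to a pair in $\kappa(C')$. The next lemma will let us select pairs that do.

\begin{defn}
A relation \emph{spans} a congruence $\theta$ of $C\in\D_f$ if it is a reflexive $\D$-subalgebra of $C\times C$ with transitive closure $\theta$.
\end{defn}

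\begin{lemma}\label{lem:span}
If $\D$ omits types $\mathbf 1$ and $\mathbf 5$, the intersection of any nonempty family of relations spanning $\theta$ again spans $\theta$.
\end{lemma}

\section{An Effective Reiterman Theorem for $\MT$-Algebras}\label{sec:main}

We first prove a bound valid for all effective monads. We then remove the oracle when $\D$ omits types $\mathbf 1$ and $\mathbf 5$, and finally show that our conditions on $\D$ are necessary.

\subsection{Presentations from PA degrees}

\begin{theorem}[Effective Reiterman Theorem]\label{thm:pa}
Let $\MT$ and $\X$ be effective and let $\V$ be a class of finite $\MT$-algebras.
\begin{enumerate}
\item Let $O$ be PA over $\V$. Then $\V$ is an $\X$-pseudovariety iff it has an $O$-computable presentation over $\X$.
\item If $\V$ is a decidable pseudovariety, there is an infinite computable binary tree such that an oracle computes a presentation of $\V$ iff it computes a path through the tree.
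\end{enumerate}
\end{theorem}

\begin{proof}
The ``if'' part of 1 follows from Theorem~\ref{thm:camu}. Let $\V$ be an $\X$-pseudovariety and $I=\{i: A_i\notin\V\}$. For $i\in I$, $j\in\Nat$ and $h\colon X_i\to A_j$ introduce unknowns $u_{i,j,h}$ and $v_{i,j,h}$ ranging over $A_j$, with the constraints
\begin{enumerate}[(i)]
\item $u_{i,l,kh}=k(u_{i,j,h})$ and $v_{i,l,kh}=k(v_{i,j,h})$ for all $\MT$-homomorphisms $k\colon A_j\to A_l$;
\item $u_{i,j,h}\le v_{i,j,h}$ whenever $A_j\in\V$;
\item $u_{i,i,e_i}\not\le v_{i,i,e_i}$.
\end{enumerate}
By Remark~\ref{rem:basic}(b), a solution is a family of equations $u_i\le v_i$ over $X_i$ ($i\in I$) that hold in $\V$, the $i$-th of which is violated by $e_i$. Every solution thus presents $\V$, and Lemma~\ref{lem:sep} shows that one exists.

The unknowns, their finite ranges and the constraints can be listed with oracle $\V$, and each constraint involves at most two unknowns. Code the value of each unknown by a block of bits, adding the constraint that the block is a valid code. The bit strings $\sigma$ whose complete blocks violate none of the first $|\sigma|$ constraints form a $\V$-computable tree, and its paths code precisely the solutions. This proves 1.

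For 2 it remains to compute a solution from an arbitrary $O$-computable presentation. Given $i\in I$, search it for an equation $u\le v$ over some $\Phi_N$ and an assignment $k\colon N\to A_i$ violating it. As $X_i=\Phi_{|A_i|}$, we can rename the variables along $k$ by putting $u_{i,j,h}=(hk)^+(u)$ and $v_{i,j,h}=(hk)^+(v)$. These values satisfy (i)--(iii).\qed
\end{proof}

\begin{corollary}
There is a low oracle that computes a presentation of every decidable $\X$-pseudovariety, for all effective $\MT$ and $\X$.
\end{corollary}

The proof relativises to any oracle in which $\MT$ and $\X$ are effective. For the free finitely generated algebras and for $\X=\D_f$, such an oracle exists whenever there are only countably many finite $\MT$-algebras up to isomorphism.

\subsection{Presentations without an additional oracle}

\begin{theorem}\label{thm:pos}
Let $\D$ be unordered, $\MT$ effective and exact, and $\V$ a pseudovariety.
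\begin{enumerate}
\item If $\D$ omits types $\mathbf 1$ and $\mathbf 5$, then $\V$ has a $\V$-computable presentation.
\item If $\D$ is finitely modular, then $\V$ has an $O$-computable presentation iff its complement is c.e.\ in $O$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ``only if'' part of 2 is Remark~\ref{rem:coce}. Put $O=\V$ in case 1, and in case 2 let the complement of $\V$ be c.e.\ in $O$. In both cases $\D$ omits types $\mathbf 1$ and $\mathbf 5$. It suffices to compute with oracle $O$, uniformly in $A\notin\V$, an equation that holds in $\V$ and fails in $A$.
\begin{enumerate}[(a)]
\item Put $N=|A|$. List all maps from $N$ to the algebras $A_j$ as $h_n\colon N\to B_n$ ($n\in\Nat$), beginning with the identity of $B_0=A$. Let $C_n\subseteq B_0\times\cdots\times B_n$ be the subalgebra generated by the image of $\langle h_0,\ldots,h_n\rangle$. Then $C_0=A$, the projections $p_n\colon C_{n+1}\to C_n$ are surjective, and these data are computable by Remark~\ref{rem:compute}.

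A sequence of elements $a_n\in C_n$ with $p_n(a_{n+1})=a_n$ defines a profinite term $u\in F\Phi_N$, where $h_n^+(u)$ is the last coordinate of $a_n$. To verify \eqref{eq:nat}, let $h_l=kh_m$ and $n\ge l,m$. The tuples $b$ with $b_l=k(b_m)$ form a subalgebra of $B_0\times\cdots\times B_n$ that contains the generators of $C_n$, and hence contains $a_n$.

\item We compute congruences $\theta_n\subseteq\kappa(C_n)$ such that $\theta_0$ is not the diagonal and
\begin{equation}\label{eq:tower}
\theta_n\text{ is the transitive closure of }p_n[\theta_{n+1}].
\end{equation}
Note that $\kappa(C_0)$ is not the diagonal, as $A\notin\V$. In case 1 take $\theta_n=\kappa(C_n)$ and apply Lemma~\ref{lem:kappa}.

In case 2 the relation $\theta\subseteq\kappa(C)$ is c.e.\ in $O$: it says that the finitely many quotients $C/\lambda$ with $\theta\not\subseteq\lambda$ all lie outside $\V$. So we can find $\theta_0,\theta_1,\ldots$ by search, provided that every congruence $\theta_n\subseteq\kappa(C_n)$ has a suitable successor. Let $\delta$ be the kernel of $p_n$, let $\beta$ be the preimage of $\theta_n$, and put $\kappa'=\kappa(C_{n+1})$. Lemma~\ref{lem:kappa} gives $\delta\subseteq\beta\subseteq\kappa'\vee\delta$ in the congruence lattice of the $\D$-algebra $C_{n+1}$. By modularity,
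\[ (\kappa'\cap\beta)\vee\delta=(\kappa'\vee\delta)\cap\beta=\beta. \]
Hence the $\MT$-algebra congruence $\theta_{n+1}=\kappa'\cap\beta$ satisfies \eqref{eq:tower}.

\item Compute the intersection $\Gamma_n$ of all $\MT$-subalgebras of $C_n\times C_n$ that span $\theta_n$. By Lemma~\ref{lem:span} it spans $\theta_n$. The relation $p_n[\Gamma_{n+1}]$ is a reflexive $\MT$-subalgebra of $C_n\times C_n$ with the same transitive closure as $p_n[\theta_{n+1}]$. By \eqref{eq:tower} it spans $\theta_n$, and therefore
\[ \Gamma_n\subseteq p_n[\Gamma_{n+1}]. \]

\item Since $\theta_0$ is not the diagonal, there is $(a_0,b_0)\in\Gamma_0$ with $a_0\ne b_0$. By (c) we can successively choose $(a_{n+1},b_{n+1})\in\Gamma_{n+1}$ above $(a_n,b_n)$. Let $u,v$ be the resulting $O$-computable profinite terms. The equation $u=v$ fails in $A$ under $h_0$. If $B_n\in\V$, the kernel of the projection $C_n\to B_n$ contains $\kappa(C_n)\supseteq\Gamma_n$, so $h_n^+(u)=h_n^+(v)$. Thus $u=v$ holds in $\V$.\qed
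\end{enumerate}
\end{proof}

\subsection{Necessity of the conditions}\label{sec:neg}

\begin{assumption}\label{asm}
In this subsection $\D$ is an unordered variety of finite signature in which membership of finite algebras is decidable, e.g.\ one given by finitely many equations. We denote by $\MS$ the monad on $\D$ whose algebras are $\D$-algebras with an additional constant $c$ and two arbitrary unary operations $f,g$. It preserves surjections and is effective and exact.
\end{assumption}

\begin{theorem}\label{thm:neg}
\begin{enumerate}
\item Let $\D$ admit type $\mathbf 1$ or $\mathbf 5$. For every infinite computable binary tree $\Lambda$ there is a decidable pseudovariety $\V$ of $\MS$-algebras such that every path of $\Lambda$ computes a presentation of $\V$, and every presentation of $\V$ contains an equation that computes a path of $\Lambda$.
\item If $\D$ is not finitely modular, there is a co-c.e.\ pseudovariety of $\MS$-algebras such that every oracle computing a presentation of it computes the halting problem.
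\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:pos} and Remark~\ref{rem:pa} this gives the table in the Introduction:

\begin{corollary}\label{cor:class}
All decidable pseudovarieties, for all effective exact monads on $\D$, have computable presentations iff $\D$ omits types $\mathbf 1$ and $\mathbf 5$. The same is true of all co-c.e.\ pseudovarieties iff $\D$ is finitely modular.
\end{corollary}

Both constructions use $\MS$-algebras to store periodic sequences.

\begin{notation}\label{not:seq}
A \emph{sequence} is a periodic map $\nu\colon\Z\to C$ with $C\in\D_f$.
\begin{enumerate}[(a)]
\item For a finite $\MS$-algebra $B$ let $\nu_B\colon\Z\to B$ be the sequence that agrees with $k\mapsto g(f^k(c))$ for all large $k$.
\item A class $\Sq$ of sequences is \emph{closed} if it is closed under finite tupling and under composition with morphisms of $\D_f$, and if $h\nu\in\Sq$ implies $\nu\in\Sq$ for injective morphisms $h$. We put $\V(\Sq)=\{B:\nu_B\in\Sq\}$.
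\item A sequence $\nu$ turns the power $C^\Z$ into an $\MS$-algebra with $c=\nu$, $f(x)(k)=x(k+1)$ and $g(x)(k)=x(0)$. Let $A_\nu$ be its least subalgebra. It is finite, since a period of $\nu$ is a period of each of its elements.
\item A \emph{ground} profinite term $u\in F\Phi_\emptyset$ has a single value $u_B$ in each finite $\MS$-algebra $B$. We put $u(\nu)=u_{A_\nu}(0)\in C$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem:seq}
\begin{enumerate}[(a)]
\item If $\Sq$ is closed, then $\V(\Sq)$ is a pseudovariety, and $A_\nu\in\V(\Sq)$ iff $\nu\in\Sq$.
\item We have $u(h\nu)=h(u(\nu))$ for all morphisms $h$ of $\D_f$.
\item From $\nu$ and an equation failing in $A_\nu$ one can uniformly compute a ground consequence $u=v$ of that equation with $u(\nu)\ne v(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:neg}, part 1]
Write $a_0,a_1,\ldots$ for the binary digits of a $2$-adic integer $a$, so that $a_0$ is its parity. Define a decreasing chain of sets of $2$-adic integers by
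\[ K_m=\{a:\ a_1a_3\cdots a_{2m-1}\in\Lambda\ \text{ and }\ a_2=a_4=\cdots=a_{2m}=0\}. \]
Thus $K_0$ is everything. Each $K_m$ is a union of residue classes modulo $2^{2m+1}$ and contains both even and odd integers. The two \emph{layers of level $m$} are the even and the odd part of $K_m\setminus K_{m+1}$. Let $Y_m$ be the partition into $K_m$ and the layers of level less than $m$, and let $\pi_m\colon\Z\to Y_m$ be the projection. It has period $2^{2m+1}$. Since $Y_{m+1}$ refines $Y_m$, the class $\Sq$ of all sequences that factor, as functions, through some $\pi_m$ is closed. Put $\V=\V(\Sq)$.

Setting the digit $a_{2m+2}$ to $1$ moves any $a\in K_m$ into a layer of level $m$ without changing it modulo $2^{2m+1}$. Hence:
\begin{quote}
$(*)$\quad A sequence of period $2^{2m+1}$ that is constant on each layer of level $m$ is constant on the even part and on the odd part of $K_m$.
\end{quote}
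\begin{enumerate}[(a)]
\item \emph{$\V$ is decidable.} Every sequence in $\Sq$ has a period of the form $2^{2n+1}$. Suppose that $\nu$ has this period and factors through $\pi_{m+1}$ with $m\ge n$. By $(*)$ it is constant on both parts of $K_m$. The two values agree because $\nu$ is constant on $K_{m+1}$. So $\nu$ factors through $\pi_m$, and by induction through $\pi_n$. This last condition can be tested.

\item \emph{A path computes a presentation.} For a profinite integer $a\in\hat\Z$ let $[a]$ be the ground profinite term whose value in $B$ is $\nu_B(a\bmod m)$, where $m$ is any period of $\nu_B$. From a path we compute an even element of $\bigcap_m K_m$. Let $a\in\hat\Z$ have this $2$-adic component, and component $0$ at all odd primes. With $2^\omega=\lim_n 2^{n!}$, take the equations
\[ [k+2^\omega]=[k],\qquad [l]=[l'],\qquad [a]=[a+1], \]
for all $k\in\Z$ and all integers $l,l'$ in a common layer. They hold in $\V$. Conversely, if $B$ satisfies them, the first family shows that $\nu_B$ has a period $2^{2n+1}$. By $(*)$ the remaining equations make $\nu_B$ factor through $\pi_n$.

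\item \emph{A presentation yields a path.} Let $\W\subseteq\D$ be the variety generated by a finite algebra in which type $\mathbf 1$ or $\mathbf 5$ occurs. Its free algebra $GN$ on a nonempty finite set $N$ is finite and computable from $N$. By Fact~\ref{tct:sl} there are maps $\xi\colon GN\to\mathcal P N$ such that
\begin{equation}\label{eq:xi}
\xi(x)=\{x\}\ \text{ for }x\in N,\qquad \xi(Gr(t))=r[\xi(t)]\ \text{ for }r\colon N\to N'.
\end{equation}
They are computable: taking for $r$ the characteristic maps of singletons shows that they are determined by the finite table for $N=\{0,1\}$.

Let $\nu_n\colon\Z\to G(\Z/2^n)$ send $k$ to the generator $k\bmod 2^n$. On $G(\Z/2)$ consider the congruence relating $x$ and $y$ iff $\xi(p(x))=\xi(p(y))$ for all unary polynomials $p$, and let $\nu$ be $\nu_1$ followed by the quotient map. Then $\nu$ separates the even from the odd integers, so $\nu\notin\Sq$ and $A_\nu\notin\V$.

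Any presentation of $\V$ therefore contains an equation failing in $A_\nu$. By Lemma~\ref{lem:seq} this equation computes a ground equation $u=v$, valid in $\V$, such that $\xi(p(u(\nu_1)))\ne\xi(p(v(\nu_1)))$ for some polynomial $p$. Write $p(x)=t(x,\nu_1(0),\nu_1(1))$ with a $\D$-term $t$. After replacing $u$ and $v$ by $t(u,c,f(c))$ and $t(v,c,f(c))$, the sets
\[ U_n=\xi(u(\nu_n)),\qquad W_n=\xi(v(\nu_n)) \]
satisfy $U_1\ne W_1$. Say $i\in U_1\setminus W_1$.

By Lemma~\ref{lem:seq}(b) and \eqref{eq:xi}, reduction modulo $2^n$ maps $U_{n+1}$ onto $U_n$ and $W_{n+1}$ onto $W_n$. So $u$ computes a $2$-adic integer $a$ of parity $i$ with $a\bmod 2^n\in U_n$ for all $n\ge1$. The sequence $\Z\to Y_m\to GY_m$ lies in $\Sq$, so $u$ and $v$ agree on it. It follows that $\pi_m[U_{2m+1}]=\pi_m[W_{2m+1}]$. If $a\notin K_m$, then $W_{2m+1}$ meets the layer of $a$, whence $i\in W_1$, a contradiction. Thus $a$ lies in every $K_m$, and $a_1a_3a_5\cdots$ is a path of $\Lambda$.\qed
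\end{enumerate}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:neg}, part 2]
Some $B\in\D_f$ has a pentagon in its congruence lattice, hence congruences with
\[ \theta\cap\beta\subseteq\delta\subsetneq\beta\subseteq\theta\vee\delta. \]
Choose computably primes $|B|\le p_0<p_1<\cdots$ and surjective sequences $\nu_k\colon\Z\to B/\delta$ of period $p_k$. For $t\ge1$ choose computably $\nu_{k,t}\colon\Z\to B$ of period $p_k^{t+1}$ that maps each residue class $a+p_k^t\Z$ onto the $\delta$-class $\nu_k(a)$. Define surjective sequences
\[
\rho_k=\begin{cases}
\nu_{k,t}\bmod\theta\colon\ \Z\to B/\theta & \text{if $\varphi_k(k)$ halts after exactly $t\ge1$ steps,}\\
\nu_k\bmod\beta\colon\ \Z\to B/\beta & \text{if $\varphi_k(k)$ diverges.}
\end{cases}
\]
Let $\Sq$ consist of all $h\langle\rho_0,\ldots,\rho_r\rangle$, where $h$ is a morphism of $\D_f$. By the Chinese remainder theorem $\langle\rho_0,\ldots,\rho_r\rangle$ maps onto the product of the codomains, so $\Sq$ is closed. Define $\rho_k^s$ and $\Sq_s$ in the same way, treating computations of more than $s$ steps as divergent.
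\begin{enumerate}[(a)]
\item Let $\nu=h\langle\rho_0,\ldots,\rho_r\rangle$ have period $m$. If $p_k\nmid m$, two tuples differing only in coordinate $k$ are images of integers congruent modulo $m$, so $h$ does not depend on that coordinate. The same holds for $\Sq_s$. Consequently $\Sq_s$ is decidable uniformly in $s$, and for a fixed sequence $\nu$ and all large $s$ we have $\nu\in\Sq_s$ iff $\nu\in\Sq$.

\item For $\nu$ as in (a) and $s\ge m$ we show $\nu\in\Sq_s$. Suppose that $k\le r$ and $\varphi_k(k)$ halts after $t>s$ steps. Any two $\delta$-related elements of $B$ have the form $\nu_{k,t}(a)$ and $\nu_{k,t}(a')$ with $a\equiv a'\pmod{p_k^t}$. The $p_k$-part of $m$ divides $p_k^t$. By the Chinese remainder theorem we can therefore arrange that $a\equiv a'\pmod m$ and that $\rho_l(a)=\rho_l(a')$ takes a prescribed value for each $l\le r$, $l\ne k$. So $h$, with its $k$-th argument taken in $B$, is invariant under $\delta$ as well as under $\theta$, and hence under $\beta$. Since $\nu_{k,t}\bmod\beta=\rho_k^s$, factoring $h$ through $\beta$ in all such coordinates gives $\nu\in\Sq_s$.

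By (a), a sequence of period $m$ thus lies outside $\Sq$ iff it lies outside $\Sq_s$ for some $s\ge m$. Hence $\V=\V(\Sq)$ is co-c.e.

\item We have $\nu_k\notin\Sq$. Otherwise $\nu_k$ would factor through $\rho_k$ by (a), which forces $\theta\subseteq\delta$ or $\beta\subseteq\delta$, and both are false. Given an $O$-computable presentation of $\V$, we can thus search it for an equation failing in $A_{\nu_k}$. Lemma~\ref{lem:seq} yields a ground equation $u=v$ with $u(\nu_k)\ne v(\nu_k)$ and $u(\rho_k)=v(\rho_k)$.

If $\varphi_k(k)$ diverges, then $u(\nu_k)$ and $v(\nu_k)$ have the same image in $B/\beta$. If it halts after $t$ steps, then $u(\nu_{k,t})$ and $v(\nu_{k,t})$ are related by $\theta$ but not by $\delta$, hence not by $\beta$, and the two images differ. So $O$ decides whether $\varphi_k(k)$ halts.\qed
\end{enumerate}
\end{proof}

\section{Applications and Examples}

Groups, rings, lattices and vector spaces are congruence modular. Theorem~\ref{thm:pos}, applied to identity monads and to monads on vector spaces, gives:

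\begin{corollary}
A class of finite groups, rings or lattices has a computable presentation iff it is a co-c.e.\ pseudovariety. The same holds for the finite algebras of any effective monad on vector spaces over a finite field, e.g.\ for associative algebras and Lie algebras.
\end{corollary}

\begin{expl}
A variety whose congruence lattices satisfy some nontrivial lattice identity omits types $\mathbf 1$ and $\mathbf 5$~\cite[Chapter~9]{hm}, so part 1 of Theorem~\ref{thm:pos} applies to it. Polin's variety satisfies such an identity, is generated by a finite algebra, and is not congruence modular~\cite{df}. The two conditions in Corollary~\ref{cor:class} are therefore different.
\end{expl}

The variety of sets admits type $\mathbf 1$, so the bound of Theorem~\ref{thm:pa} is attained by some monad on sets. We now show that it is attained by the free-monoid monad.

\begin{notation}
Let $\alpha=b_0b_1b_2\cdots$ be the following infinite binary word. If $j$ is the Cantor code of $(k,t)$ and $\varphi_k(k)$ halts within $t$ steps with output $i\in\{0,1\}$, then $b_j=10^{2k+1+i}1$. Otherwise $b_j=1$. The prefix $\alpha|n$ of length $n$ is computable in time polynomial in $n$. Let $w$ be a profinite word that is a cluster point of the sequence of these prefixes, written with $x$ for $0$ and $y$ for $1$. Put
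\[ P=(xyst)^\omega zxzyz,\qquad p=(xy)^\omega zxzyz, \]
where $(-)^\omega$ denotes the idempotent power, and let $\V_\alpha$ be the pseudovariety of monoids presented by
\begin{gather}
(xy)^\omega x=(xy)^\omega,\label{eq:R}\\
Pt(xs)^\omega y=Pt(xs)^\omega,\qquad Pt(ys)^\omega x=Pt(ys)^\omega,\label{eq:freeze}\\
pw=py^\omega.\label{eq:alpha}
\end{gather}
Equation \eqref{eq:R} defines the $\mathcal R$-trivial monoids.
\end{notation}

\begin{theorem}\label{thm:mon}
The pseudovariety $\V_\alpha$ is presented by a single profinite equation, and membership in it is decidable in polynomial time from the multiplication table. Every presentation of $\V_\alpha$ contains an equation of PA degree.
\end{theorem}

The equations \eqref{eq:freeze} ensure that only a short prefix of $w$ matters in each model:

\begin{lemma}\label{lem:freeze}
Let $M$ be an $n$-element monoid satisfying \eqref{eq:R} and \eqref{eq:freeze}, and let $x,y,z\in M$. Write $\bar r$ for the image of a binary word $r$ under $0\mapsto x$, $1\mapsto y$. Then $p\,\overline{rr'}=p\,\bar r$ whenever $|r|\ge n$.
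\end{lemma}

For the lower bound we use automata $Q_n$ ($n\ge1$) over $\{0,1,\#\}$. The states are $q_0,\ldots,q_4$, a sink $\bot$, and the binary words of length at most $n$. Both digits fix $q_0$, and there is a path
\[ q_0\xrightarrow{\#}q_1\xrightarrow{0}q_2\xrightarrow{\#}q_3\xrightarrow{1}q_4\xrightarrow{\#}\varepsilon \]
to the empty word. A digit is appended to a word of length less than $n$ and fixes a word of length $n$. All other transitions lead to $\bot$. Let $Q_n'$ be the quotient automaton in which $\alpha|n$ and $1^n$ are identified, and let $M_n$ and $M_n'$ be the transition monoids.

\begin{lemma}\label{lem:aut}
We have $M_n'\in\V_\alpha$ for all $n$, and $M_n\notin\V_\alpha$ if $\alpha|n\ne1^n$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:mon}]
Write the four equations in disjoint sets of variables and multiply them. Each is recovered from the product by setting the other variables to $1$, so one equation suffices. By Lemma~\ref{lem:freeze}, an $n$-element monoid lies in $\V_\alpha$ iff it satisfies \eqref{eq:R}, \eqref{eq:freeze} and $p\,\overline{\alpha|n}=py^n$. This can be tested in polynomial time.

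Fix $m$ with $\alpha|m\ne1^m$. Any presentation contains an equation failing in $M_m$. Substitute words over $\{0,1,\#\}$ for its variables so that the two sides act differently on some state, and prefix both sides with a word leading from $q_0$ to that state. We obtain an equation $u=v$, computable from the given one and valid in $\V_\alpha$, with $q_0u\ne q_0v$ in $Q_m$.

For $n\ge m$, truncation of words is a morphism of automata $Q_n\to Q_m$. So $q_0u$ and $q_0v$ differ in $Q_n$, but they agree in $Q_n'$ because $M_n'\in\V_\alpha$. They are therefore $\alpha|n$ and $1^n$, in an order determined by $Q_m$. Say $q_0u=\alpha|n$ in $Q_n$ for all $n\ge m$.

Let $L_k$ be the regular language of all words $r\#0\#1\#r'$, with $r,r'$ binary, such that some prefix of $r'$ contains the factor $10^{2k+2}1$ but not $10^{2k+1}1$. Put $d(k)=1$ if the value of $u$ in the syntactic monoid of $L_k$ lies in the image of $L_k$, and $d(k)=0$ otherwise. Then $u$ computes $d$.

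Suppose that $\varphi_k(k)=i\in\{0,1\}$. For large $n$ the word $\alpha|n$ contains $10^{2k+1+i}1$ but not $10^{2k+2-i}1$. Choose a finite word with the same values as $u$ in $M_n$ and in the syntactic monoid of $L_k$. It leads from $q_0$ to $\alpha|n$, so it has the form $r\#0\#1\#r'$ with $r'$ extending $\alpha|n$. Such a word lies in $L_k$ iff $i=1$. Hence $d(k)=i$, so $d$ is separating and Remark~\ref{rem:pa}(b) applies.\qed
\end{proof}

Finally, exactness cannot be dropped from Theorem~\ref{thm:pos}.

\begin{proposition}\label{prop:exact}
There are a congruence modular variety, an effective monad on it that preserves surjections, and a decidable pseudovariety of its algebras such that every presentation contains an equation of PA degree.
\end{proposition}

The monad is a reflection onto a class of vector spaces with additional operations; see Appendix~\ref{app:proofs}.

\section{Conclusions and Future Work}

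We have sharpened Reiterman's theorem for monads by bounding the complexity of the equations. PA degrees suffice for decidable pseudovarieties and are necessary already for monoids. For exact monads, the base varieties over which presentations can always be computed are described by two familiar conditions of universal algebra: omitting types $\mathbf 1$ and $\mathbf 5$ for decidable pseudovarieties, and modularity for co-c.e.\ ones.

Several questions remain. Theorem~\ref{thm:pa} covers ordered algebras and general objects of variables, whereas Corollary~\ref{cor:class} does not. The corollary also classifies base varieties and not individual monads. It says nothing, for example, about $\mathcal J$-trivial monoids. Lastly, for co-c.e.\ pseudovarieties over a base that is not finitely modular, we have shown that the halting problem may be needed and that an oracle PA over it suffices. We do not know the exact bound for each such base.

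\appendix
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}

\section{Tame congruence toolkit}\label{app:tct}

The following results are taken from~\cite{hm}. A \emph{polynomial} of an algebra is a term operation with some of its arguments fixed.

\begin{fact}\label{tct:trace}
Let $\tau\prec\theta$ be congruences of a finite algebra $C$. There are a unary polynomial $e$ with $ee=e$ and a class $N$ of the restriction of $\theta$ to $e[C]$ such that $N^2\not\subseteq\tau$ and the following holds. If the type is $\mathbf 3$ or $\mathbf 4$, then $|N|=2$. If the type is $\mathbf 2$, some ternary polynomial $d$ of $C$ satisfies $d(x,y,y)=x=d(y,y,x)$ for all $x,y\in N$.
\end{fact}

Here $e[C]$ is a minimal set and $N$ is a trace; see Theorems~2.8 and~2.11 and Lemmas~4.17 and~4.20 of~\cite{hm}.

\begin{fact}\label{tct:sl}
Let $\W$ be a locally finite variety admitting type $\mathbf 1$ or $\mathbf 5$, with free algebras $GN$. There are maps $\xi\colon GN\to\mathcal PN$, for nonempty finite sets $N$, that satisfy \eqref{eq:xi}.
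\end{fact}

By~\cite[Theorem~9.8]{hm}, every idempotent Mal'cev condition true in $\W$ is true in semilattices. There are finitely many semilattice terms of each arity, so by compactness the clone of idempotent terms of $\W$ maps homomorphically to the clone of semilattice terms. Let $\xi(t)$ be the set of variables of the image of $t$ if $t$ is idempotent, and $\xi(t)=\emptyset$ otherwise. Substituting variables for variables preserves and reflects idempotence, which gives \eqref{eq:xi}.

\begin{fact}
A finitely modular variety omits types $\mathbf 1$ and $\mathbf 5$.
\end{fact}

Indeed, the subvariety generated by a finite algebra has a finite free algebra on four generators, so it is congruence modular by Day's theorem~\cite{day}. Locally finite congruence modular varieties omit both types~\cite[Theorem~8.5]{hm}.

\section{Detailed proofs}\label{app:proofs}

\begin{proof}[of Lemma~\ref{lem:sep}]
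For $h\colon X\to B$ with $B\in\V$ consider the closed set
\[ K_h=\{(u,v)\in FX\times FX:\ h^+(u)\le h^+(v),\ e^+(u)\not\le e^+(v)\}. \]
These sets form a nonempty family closed under finite intersections, since $\V$ is closed under finite products. Suppose that some $K_h$ is empty. Then $h^\#(t)\le h^\#(t')$ implies $e^\#(t)\le e^\#(t')$ for all $t,t'\in TX$. The image $C$ of $h^\#$ lies in $\V$, and the homomorphism theorem gives a $\MT$-homomorphism $q\colon C\to A$ through which $e$ factors. Then $q\in\E_\X$, so $A\in\V$, a contradiction. By compactness some pair $(u,v)$ lies in all $K_h$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:kappa}]
The relation $p[\kappa(C')]$ is a reflexive symmetric subalgebra of $C\times C$. A composite of two such subalgebras is the image of a pullback, hence a subalgebra. So the transitive closure $\lambda$, being a finite relational power, is a congruence. By exactness $C/\lambda$ is a $\MT$-algebra. It is a quotient of $C'/\kappa(C')$ and thus lies in $\V$, whence $\kappa(C)\subseteq\lambda$. Conversely, the kernel of $C'\to C\to C/\kappa(C)$ contains $\kappa(C')$, so $\lambda\subseteq\kappa(C)$.\qed
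\end{proof}

\begin{proof}[of Lemma~\ref{lem:span}]
Let $\Gamma$ be the intersection. The transitive closure $\lambda$ of $\Gamma\cap\Gamma^{-1}$ is a congruence contained in $\theta$, and it suffices to show $\lambda=\theta$. If not, choose $\tau$ with $\lambda\subseteq\tau\prec\theta$, and take $e$ and $N$ from Fact~\ref{tct:trace}.

Let $\Delta$ be any relation spanning $\theta$. Being a reflexive subalgebra, it is preserved by all polynomials. For $a,b\in N$ there is a $\Delta$-path from $a$ to $b$. Applying $e$ yields a $\Delta$-path from $a$ to $b$ inside $e[C]$, and it stays in $N$ because $\Delta\subseteq\theta$. If $|N|=2$, this implies $(a,b)\in\Delta$. Otherwise the type is $\mathbf 2$. Then $\Delta$ is transitive on $N$, since $(x,y),(y,z)\in\Delta$ gives
\[ (x,z)=(d(x,y,y),d(y,y,z))\in\Delta. \]
So again $(a,b)\in\Delta$. Thus $N^2\subseteq\Delta$ for every $\Delta$, and $N^2\subseteq\Gamma\cap\Gamma^{-1}\subseteq\tau$, a contradiction.\qed
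\end{proof}

\begin{proof}[of Lemma~\ref{lem:seq}]
(a) Every $\MS$-homomorphism $h\colon B\to B'$ satisfies $\nu_{B'}=h\nu_B$. So the three closure properties of $\Sq$ give closure of $\V(\Sq)$ under finite products, quotients and subalgebras. Let $\nu\colon\Z\to C$ have period $m$, so that $A_\nu\subseteq C^{\Z/m}$. The element $\nu_{A_\nu}(k)$ is the constant function with value $\nu(k)$. Hence $\nu$ is $\nu_{A_\nu}$ followed by evaluation at $0$. Moreover, $\nu_{A_\nu}$ followed by the inclusion into $C^{\Z/m}$ is $\nu$ followed by the diagonal. Thus $\nu\in\Sq$ iff $\nu_{A_\nu}\in\Sq$.

(b) Composition with $h$ is an $\MS$-homomorphism $A_\nu\to A_{h\nu}$. Apply \eqref{eq:nat} and evaluate at $0$.

(c) Find an assignment in $A_\nu$ that violates the equation. Each element of $A_\nu$ is the value of an ordinary ground term, so we can substitute such terms for the variables. The two sides now have values in $A_\nu$ that differ at some coordinate $k\ge0$. Apply $f^k$ to both sides.\qed
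\end{proof}

\begin{proof}[of Lemma~\ref{lem:freeze}]
Put $e=(xy)^\omega$. Equation \eqref{eq:R} gives $ex=e$, and applied to the pair $(xy,1)$ it gives $exy=e$. So $ey=e$ as well. Hence $eP=p$ for all $s,t$ in the submonoid generated by $x$ and $y$.

Two prefixes of $r$ have the same image, so $r=r_1r_2r_3$ with $r_2$ nonempty and $\bar r_1=\bar r_1\bar r_2$. The element $m=p\bar r_1$ satisfies $m=m\bar r_2^{\,\omega}$. Suppose that $r_2=0r_4$, and put $s=\bar r_4$ and $t=\bar r_1$. Then $m=pt(xs)^\omega$. Now \eqref{eq:R} gives $mx=m$, and the first equation of \eqref{eq:freeze}, multiplied by $e$ on the left, gives $my=m$. If $r_2$ begins with $1$, use the second equation instead. In both cases $p\,\overline{rr'}=m=p\,\bar r$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:aut}]
Represent the values of $x,y,z,s,t$ in $M_n$ by words, and let $q$ be a state. The only cycles of $Q_n$ are loops. The state $q(xy)^\omega$ is fixed by $xy$, hence by each letter of $xy$. This proves \eqref{eq:R}. Next we show that one of the following holds:
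\begin{enumerate}[(i)]
\item $qP$ is fixed by $x$, $y$, $s$ and $t$;
\item $qP=\varepsilon$, $x=0$, $y=1$, and $s,t$ are binary words.
\end{enumerate}
Case (i) applies if $xyst$ is empty or $qP=\bot$. Any word with at least four letters $\#$ leads to $\bot$, so we may assume that $xyst$ is a nonempty binary word. Then $q'=q(xyst)^\omega$ is $q_0$, $\bot$ or a word of length $n$, and is fixed by all binary words. If $z$ is binary, (i) holds. Otherwise $qP=\bot$ unless $q'=q_0$ and $z=r\#r'$ with $r,r'$ binary. In that case
\[ zxzyz=r\,\#\,r'xr\,\#\,r'yr\,\#\,r', \]
which leads from $q_0$ to $\bot$ unless $r'xr=0$ and $r'yr=1$. These two equations force $r$ and $r'$ to be empty, and (ii) holds.

In case (ii) the states $qPt(xs)^\omega$ and $qPt(ys)^\omega$ are words of length $n$. So \eqref{eq:freeze} holds at $q$ in both cases, and thus in $M_n$ and in its quotient $M_n'$. Taking $s$ and $t$ empty, we see that $qpw$ and $qpy^\omega$ are equal in case (i), and are $\alpha|n$ and $1^n$ in case (ii). Hence $M_n'$ satisfies \eqref{eq:alpha}. Case (ii) occurs for $q=q_0$, $x=0$, $y=1$, $z=\#$, so $M_n$ violates \eqref{eq:alpha} if $\alpha|n\ne1^n$.\qed
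\end{proof}

\begin{proof}[of Proposition~\ref{prop:exact}]
Apply Notation~\ref{not:seq} to vector spaces over $\mathbb F_2$, and take as base the variety $\D'$ of vector spaces with the additional operations $c,f,g$. It is congruence modular. For a sequence $\nu\colon\Z\to C$ let $L(\nu)$ be the space of all functions $\ell\nu\colon\Z\to\mathbb F_2$ with $\ell$ linear. Then $L$ takes tuples to sums, and $L(h\nu)\subseteq L(\nu)$ for linear maps $h$, with equality if $h$ is injective. In particular $L(\nu_{A_\nu})=L(\nu)$.

Let $\chi_l\colon\Z\to\mathbb F_2$ ($l\in\Nat$) be the characteristic function of the multiples of the $l$-th prime. These functions are linearly independent. Let $E_n$ be spanned by the $\chi_l$ with $l<n$. Let $W_t$ be spanned by the $\chi_{2l+2}$ with $l<t$, together with all $\chi_{2k+1}+i\chi_0$ such that $k<t$ and $\varphi_k(k)$ halts within $t$ steps with output $i\in\{0,1\}$. Both chains are increasing, and $\chi_0\notin W=\bigcup_tW_t$.

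The family of all spaces $E_n+W_t$ is closed under finite sums. It is decidable because $\dim(E_n+W_t)\ge\max(n,t)$. So the finite $\D'$-algebras $B$ with $L(\nu_B)$ in this family form a decidable class $\mathcal Q$ closed under finite products and subalgebras. The subalgebras of arbitrary products of members of $\mathcal Q$ form a reflective subcategory of $\D'$ with surjective reflection maps. The induced monad $\MT$ preserves surjections. Its finite algebras are the members of $\mathcal Q$, so it is effective. The class
\[ \V=\{B\in\mathcal Q: L(\nu_B)\subseteq W\}=\{B\in\mathcal Q:\chi_0\notin L(\nu_B)\} \]
is a decidable pseudovariety of $\MT$-algebras.

Ground profinite terms for $\MT$ have values $u(\nu)$ whenever $A_\nu\in\mathcal Q$, and the proofs of Lemma~\ref{lem:seq}(b),(c) apply to these sequences unchanged. Since $A_{\chi_0}\in\mathcal Q\setminus\V$, any presentation of $\V$ contains an equation that computes a ground equation $u=v$, valid in $\V$, with $(u-v)(\chi_0)=1$. Write
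\[ (u-v)(\langle\chi_0,\ldots,\chi_n\rangle)=(d_0,\ldots,d_n). \]
The bits $d_l$ do not depend on $n$, they are computable from $u=v$, and $d_0=1$. Let $\nu$ be the tuple of the generators of $W_t$. It is a linear image of $\langle\chi_0,\ldots,\chi_{2t}\rangle$, and $(u-v)(\nu)=0$ because $A_\nu\in\V$. Hence $d_{2k+1}+id_0=0$ whenever $\varphi_k(k)=i\in\{0,1\}$. So $k\mapsto d_{2k+1}$ is separating.\qed
\end{proof}

\end{document}
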